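\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dist}{\mathrm{dist}}

\title{Edge-disjoint paths in expanders: a short proof of online routing with removals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragani\'c and Nenadov proved that in a sufficiently strong $d$-regular expander on $n$ vertices one can maintain $\Theta(nd/\log n)$ edge-disjoint paths of length $O(\log n)$ while an adversary keeps asking for new paths and removing old ones. We give a short, self-contained proof of their theorem, for both graphs and digraphs. The two kinds of requests are handled as follows:
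\begin{enumerate}
  \item To connect two vertices, greedily assign a height to every vertex, and take a shortest path of unused edges which first ascends and then descends.
  \item To remove a path, just delete it.
\end{enumerate}
The algorithm remembers nothing except the current paths. It is deterministic, and it reduces the time per request from $O(n^3d^3)$ to $O(nd)$.
\end{abstract}

\section{Introduction}

Joining prescribed pairs of vertices by edge-disjoint paths is a basic model of setting up connections in a network. The problem is hard in general, but in a strong expander a large number of pairs can always be joined, and this can be done efficiently. We are concerned with the version in which connections are opened and closed indefinitely, requests are revealed one at a time, and an open connection may never be rerouted.

\paragraph{Routing in expanders.}
A $d$-regular expander on $n$ vertices has $O(nd)$ edges, and its typical distances can be of order $\log n$, so the natural target is $\Theta(nd/\log n)$ simultaneous paths. While every vertex has most of its edges unused, expansion provides one more short path between any two vertices. The difficulty is to keep things this way. We would like to avoid busy vertices, but the adversary may name an endpoint which is surrounded by them, and may later remove exactly those paths which did no harm.

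\paragraph{Previous results.}
The study of disjoint paths in expanders goes back to Peleg and Upfal~\cite{PU}. After a series of improvements, Frieze~\cite{F} reached $\Theta(nd/\log n)$ pairs with a randomised algorithm, and Bohman and Frieze~\cite{BF} treated digraphs. Alon and Capalbo~\cite{AC} gave a deterministic online algorithm without removals. Dragani\'c and Nenadov~\cite{DN} then allowed removals and guaranteed that all paths have length $O(\log n)$. More recently, Buci\'c, He, Huang and Saranurak~\cite{BHHS} obtained fast deterministic algorithms for pairs given in advance, and Haeupler and Paramonov~\cite{HP} obtained a fast randomised dynamic algorithm in which an edge may lie on polylogarithmically many paths.

We know of no proof of the theorem of~\cite{DN} other than the original one. There, the graph is oriented and split into three regular subgraphs. Two of them are accessed through a data structure which, following Aggarwal et al.~\cite{A+}, reserves edges for endangered vertices and rearranges the reservations along alternating walks. For each new path, two large trees are grown through this structure, linked in the third subgraph, and then dismantled.

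\paragraph{Our contribution.}
We prove the theorem with no orientation, splitting, reservations or alternating walks. The idea is that edge-disjointness itself can protect a busy vertex. Small sets in an expander are sparse, so the busy vertices can be placed below all the others and ordered so that each has few edges going down. A path which ascends and then descends can pass through a busy vertex only by using one of these few edges, and each edge carries at most one path. Thus, once we charge a vertex for its downward edges, such paths cost it nothing more. This leads to a single invariant, which is trivially preserved by removals.

Several ingredients are borrowed. Invariants which range over all small sets and survive removals go back to Feldman, Friedman and Pippenger~\cite{FFP}. Enlarging a set of busy vertices until no other vertex has many edges to it, and bounding the result by expansion, is a standard step; versions of it appear in~\cite{A+,ALM,DN,GH}. Our ordering is the smallest-last ordering of Matula and Beck~\cite{MB}, with a suitable load in place of the degree. Paths which go up and then down are used to avoid deadlock in up*/down* routing~\cite{S+}. The new points are the definition of the load and the observation that such paths preserve the invariant.

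The rest of this section states the results. Section~\ref{sec:heights} introduces the invariant and constructs the heights, and Section~\ref{sec:paths} uses them to find paths.

\subsection{Online routing with removals}

We use the setting of~\cite{DN}. Let $G$ be a $d$-regular graph, or a digraph with all in- and out-degrees equal to $d$, which we also call $d$-regular. In the \emph{$r$-Routing game} on $G$, \emph{Router} holds a family $\mathcal P$ of edge-disjoint paths, empty at the start, and \emph{Adversary} issues requests of two kinds.
\begin{itemize}
  \item \textsc{Find-Path}$(a,b)$: Router must add to $\mathcal P$ a path from $a$ to $b$ (a directed one if $G$ is a digraph), keeping the family edge-disjoint. This request is permitted if $|\mathcal P|<r$ and each of $a,b$ is an endpoint of fewer than $d/200$ paths of $\mathcal P$.
  \item \textsc{Remove-Path}$(P)$: Router must delete the path $P$ from $\mathcal P$.
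\end{itemize}
A request is revealed only after the previous one has been served. Router wins if she never fails.

\begin{defn}[Expander graphs]\label{def:expander}
Let $0<\beta\le 1/2$ and $\gamma>0$. A $d$-regular graph on $n$ vertices is a \emph{$(\beta,\gamma)$-expander} if every vertex set $S$ spans at most $\gamma d|S|$ edges when $|S|\le\beta n$, and at most $d|S|/3$ edges when $\beta n<|S|\le n/2$. For a $d$-regular digraph we require the same with $2d$ in place of $d$.
\end{defn}

The definition in~\cite{DN} only constrains sets of size at most $n/2$, so the assumption $\beta\le1/2$ loses nothing. We prove the main theorem of~\cite{DN} in the following stronger form.

\begin{thm}\label{thm:main}
Let $d>200$, $\gamma\le1/1000$ and $n\ge1/\beta$. On every $d$-regular $(\beta,\gamma)$-expander with $n$ vertices, directed or not, Router wins the $r$-Routing game with
\[
  r=\frac{\beta nd}{900\log n}.
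\]
Her strategy is deterministic, takes $O(nd)$ time per request, and uses only paths of length at most $18\log n$.
\end{thm}

The second result of~\cite{DN} follows by changing one estimate. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which all adjacency eigenvalues but the largest have absolute value at most $\lambda$.

\begin{thm}\label{thm:ndl}
Let $200<d<n$ and $\lambda\le d/1000$. On every $(n,d,\lambda)$-graph the same strategy wins the $r$-Routing game with $r=nd\log(d/\lambda)/(2\cdot10^5\log n)$. It takes $O(nd)$ time per request and uses only paths of length at most $4\log n/\log(d/\lambda)$.
\end{thm}

\subsection{Notation}

Logarithms are to base $2$, and graphs have no loops. From now on $G$ is as in Theorem~\ref{thm:main}, and $V$ is its vertex set. We write $e(S)$ for the number of edges inside $S$, and $\deg(v,S)$ for the number of edges joining $v$ to a vertex of $S$, regardless of direction. An undirected edge is regarded as leading both ways, so in either case $d$ edges lead out of each vertex and $d$ lead into it. We need two consequences of Definition~\ref{def:expander}.
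\begin{enumerate}[label=(E\arabic*)]
  \item\label{E1} If $0<|S|\le\beta n$, then $e(S)\le d|S|/500$. In particular, some $v\in S$ has $\deg(v,S)\le d/250$.
  \item\label{E2} If $|S|\le n/2$, then at least $d|S|/3$ edges lead from $S$ to $V\setminus S$, and equally many lead from $V\setminus S$ to $S$.
\end{enumerate}
Indeed, both numbers in \ref{E2} equal $d|S|-2e(S)$ in a graph and $d|S|-e(S)$ in a digraph.

\section{Heights: an ordering of the busy vertices}\label{sec:heights}

Let $\mathcal P$ be a family of edge-disjoint paths. The \emph{load} of a vertex $v$ relative to a set $S\subseteq V$ is
\[
  \ell(v,S)=\deg(v,S)+\bigl|\{P\in\mathcal P:\ v\text{ has two neighbours along }P\text{, both outside }S\}\bigr|.
\]
In particular, $\ell(v,\emptyset)$ is the number of paths with $v$ as an inner vertex. For $S\subseteq T$ we have
\begin{equation}\label{eq:mono}
  \ell(v,S)\le\ell(v,T)\le\ell(v,S)+\deg(v,T\setminus S).
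\end{equation}
To see this, note that in passing from $S$ to $T$ the first term of the load grows by $\deg(v,T\setminus S)$. The second term cannot grow, and it drops by at most $\deg(v,T\setminus S)$, because each path which ceases to be counted has its own edge between $v$ and $T\setminus S$.

\begin{defn}[Balanced family]
A family of edge-disjoint paths is \emph{balanced} if every set $S\subseteq V$ with $0<|S|\le\beta n$ contains a vertex $v$ with $\ell(v,S)\le d/15$.
\end{defn}

Given \emph{heights} $h\colon V\to\mathbb N$, call a path \emph{ascending} if $h$ never decreases along it, and \emph{descending} if $h$ never increases. A path is \emph{unimodal} if it is an ascending path followed by a descending one, where either part may be trivial. Let $L_v=\{u\in V:h(u)<h(v)\}$.

\begin{lem}\label{lem:heights}
Let $\mathcal P$ be a balanced family whose paths have at most $\beta nd/50$ edges in total. In time $O(nd)$ one can compute heights such that
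\begin{enumerate}[label=(\alph*)]
  \item\label{Ha} $\ell(v,L_v)\le d/15$ for every $v\in V$, and
  \item\label{Hb} $\mathcal P\cup\{P\}$ is balanced for every unimodal path $P$ which is edge-disjoint from the paths of $\mathcal P$.
\end{enumerate}
\end{lem}

\begin{proof}
We grow a set $U$ of busy vertices and then take it apart.
\begin{enumerate}
  \item \textsc{Grow.} Start with $U=\emptyset$. While some $v\notin U$ has $\ell(v,U)>d/20$, add $v$ to $U$. At the end, give height $n$ to all vertices outside $U$.
  \item \textsc{Peel.} Start with $W=U$. While $W\neq\emptyset$, choose $v\in W$ with $\ell(v,W)\le d/15$, set $h(v)=|W|$, and delete $v$ from $W$.
\end{enumerate}

\paragraph{The procedure is well-defined.}
Since $\mathcal P$ is balanced, \textsc{Peel} always finds a vertex provided that $|U|\le\beta n$. Suppose that at some moment of \textsc{Grow} the size of $U$ reaches $m=\lfloor\beta n\rfloor\ge\beta n/2$. If $U_v$ denotes the set of vertices added before $v$, then \eqref{eq:mono} gives
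\[
  d/20<\ell(v,U_v)\le\ell(v,\emptyset)+\deg(v,U_v).
\]
Sum this over the $m$ vertices of $U$. The terms $\ell(v,\emptyset)$ add up to at most the total length of the paths, which is at most $\beta nd/50\le md/25$. The terms $\deg(v,U_v)$ add up to $e(U)$, which is at most $md/500$ by \ref{E1}. Hence $1/20<1/25+1/500$, a contradiction.

\paragraph{Correctness.}
If $v\notin U$, then $L_v=U$, and $\ell(v,U)\le d/20$ because \textsc{Grow} has stopped. If $v\in U$, then $v$ was chosen from $W=L_v\cup\{v\}$, so $\ell(v,L_v)\le\ell(v,W)\le d/15$. This proves \ref{Ha}.

For \ref{Hb}, let $\ell'$ be the load with respect to $\mathcal P\cup\{P\}$, and consider a set $S$ with $0<|S|\le\beta n$.

Suppose first that $S\subseteq U$. Let $v$ be the highest vertex of $S$, and let $W=\{u:h(u)\le h(v)\}\supseteq S$ be the set from which it was chosen. If $v$ is an inner vertex of $P$, then by unimodality one of its two neighbours along $P$ lies in $W$. Thus $P$ is not counted in $\ell'(v,W)$, and by \eqref{eq:mono},
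\[
  \ell'(v,S)\le\ell'(v,W)=\ell(v,W)\le d/15.
\]

Otherwise, \ref{E1} gives a vertex $v\in S\setminus U$ with $\deg(v,S\setminus U)\le d/250$. By \eqref{eq:mono} and $d>200$,
\[
  \ell'(v,S)\le\ell(v,S\cup U)+1\le\ell(v,U)+\deg(v,S\setminus U)+1\le\frac d{20}+\frac d{250}+1\le\frac d{15}.
\]

\paragraph{Complexity.}
Store the paths as doubly linked lists, with a pointer from each used edge to its position, and keep the loads of all vertices relative to the current set $U$ or $W$. When a vertex $u$ enters or leaves this set, only the loads of its neighbours change. They are updated in constant time for each edge joining $u$ to a neighbour $v$, by looking at the vertex beyond $v$ on the path through that edge, if there is one. By \eqref{eq:mono}, a vertex which becomes eligible in either loop stays eligible until it is chosen, so the eligible vertices can be kept in a queue. There are at most $2n$ steps, each taking $O(d)$ time.
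\end{proof}

\section{Disjoint paths via heights}\label{sec:paths}

We now describe the strategy which proves Theorem~\ref{thm:main}. An edge is \emph{free} if it lies on no path of $\mathcal P$, and a path is free if all its edges are.

\paragraph{Algorithm.}
On \textsc{Remove-Path}$(P)$, Router deletes $P$. On \textsc{Find-Path}$(a,b)$, she does the following.
\begin{enumerate}
  \item Compute heights for $\mathcal P$ using Lemma~\ref{lem:heights}.
  \item By breadth-first search from $a$, find for every $z$ the length $\dist_a(z)$ of a shortest free ascending path from $a$ to $z$. By a backward search from $b$, find the length $\dist_b(z)$ of a shortest free descending path from $z$ to $b$. These lengths may be infinite.
  \item Choose $z$ minimising $\dist_a(z)+\dist_b(z)$, and add the concatenation $P$ of the two corresponding paths to $\mathcal P$.
\end{enumerate}
Each step takes $O(nd)$ time.

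\paragraph{Invariant.}
We show by induction that, before every request,
\begin{quote}
  $\mathcal P$ is balanced and each of its paths has length at most $18\log n$.
\end{quote}
The empty family is balanced by \ref{E1}, and removing a path increases no load. It remains to consider a request \textsc{Find-Path}$(a,b)$. As $|\mathcal P|<r$, the paths have at most $18r\log n=\beta nd/50$ edges in total, so Lemma~\ref{lem:heights} applies. Say that an edge incident to $v$ is \emph{blocked at $v$} if it joins $v$ to $L_v$ or is not free.

\begin{claim}\label{cl:blocked}
At most $d/4$ edges are blocked at any vertex $v$.
\end{claim}
\begin{proof}
Both $\deg(v,L_v)$ and $\ell(v,\emptyset)$ are at most $\ell(v,L_v)\le d/15$. By the rules of the game, $v$ is an endpoint of fewer than $d/200+1<d/100$ paths. So the number of edges blocked at $v$ is at most
\[
  \deg(v,L_v)+2\ell(v,\emptyset)+d/100\le d/5+d/100<d/4.\qedhere
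\]
\end{proof}

\begin{claim}\label{cl:balls}
Some vertex $z$ satisfies $\dist_a(z)+\dist_b(z)\le18\log n$.
\end{claim}
\begin{proof}
Let $B_i=\{z:\dist_a(z)\le i\}$. An edge which leads out of a vertex $v\in B_i$ and is not blocked at $v$ ends in $B_{i+1}$. If $|B_i|\le n/2$, then by \ref{E2} and Claim~\ref{cl:blocked} at least $(d/3-d/4)|B_i|=d|B_i|/12$ such edges end outside $B_i$. At most $d$ of them end at any one vertex, so $|B_{i+1}|\ge\frac{13}{12}|B_i|$.

Let $k=9\lfloor\log n\rfloor$. If $|B_k|\le n/2$, then $(13/12)^9>2$ gives $|B_k|\ge2^{\lfloor\log n\rfloor}>n/2$, which is absurd. So more than half of the vertices $z$ have $\dist_a(z)\le k$. Following edges backwards from $b$, the same argument shows that more than half have $\dist_b(z)\le k$. Some vertex satisfies both inequalities.
\end{proof}

By Claim~\ref{cl:balls}, the two paths in Step~3 exist and have total length at most $18\log n$. They meet only in $z$, since any other common vertex would have a smaller value of $\dist_a+\dist_b$. Hence $P$ is a free unimodal path from $a$ to $b$, and $\mathcal P\cup\{P\}$ is balanced by Lemma~\ref{lem:heights}\ref{Hb}. This restores the invariant and proves Theorem~\ref{thm:main}.\qed

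\subsection{Proof of Theorem~\ref{thm:ndl}}

For vertex sets $A,B$ of an $(n,d,\lambda)$-graph, let $e(A,B)$ be the number of adjacent pairs in $A\times B$. The expander mixing lemma~\cite[Section~9.2]{AS} gives
\[
  e(A,B)\le d|A||B|/n+\lambda\sqrt{|A||B|}.
\]
With $A=B=S$ this reads $2e(S)\le(d|S|/n+\lambda)|S|$, so the graph is a $(\beta,\gamma)$-expander with $\beta=\gamma=1/1000$. Put $t=\log n/\log(d/\lambda)$. A graph with an edge has an eigenvalue at most $-1$, so $\lambda\ge1$ and therefore $t\ge1$.

Repeat the proof above with $4t$ in place of $18\log n$. Since $4tr=\beta nd/50$, only Claim~\ref{cl:balls} needs a new argument. If $|B_{i+1}|\le n/2$, then by Claim~\ref{cl:blocked},
\[
  \tfrac34d|B_i|\le e(B_i,B_{i+1})\le\tfrac12d|B_i|+\lambda\sqrt{|B_i||B_{i+1}|},
\]
and so $|B_{i+1}|\ge\bigl(\frac{d}{4\lambda}\bigr)^2|B_i|\ge\frac d\lambda|B_i|$. As $(d/\lambda)^t=n$, it follows that $|B_{\lceil t\rceil}|>n/2$. The same holds for the search from $b$, so some $z$ has $\dist_a(z)+\dist_b(z)\le2\lceil t\rceil\le4t$.\qed

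\begin{thebibliography}{99}

\bibitem{A+} A.~Aggarwal, A.~Bar-Noy, D.~Coppersmith, R.~Ramaswami, B.~Schieber, and M.~Sudan. Efficient routing in optical networks. \emph{J. ACM}, 43, 1996.

\bibitem{AC} N.~Alon and M.~Capalbo. Finding disjoint paths in expanders deterministically and online. In \emph{Proc. FOCS}, 2007.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{ALM} S.~Arora, F.~T. Leighton, and B.~M. Maggs. On-line algorithms for path selection in a nonblocking network. \emph{SIAM J. Comput.}, 25, 1996.

\bibitem{BF} T.~Bohman and A.~Frieze. Arc-disjoint paths in expander digraphs. \emph{SIAM J. Comput.}, 32, 2003.

\bibitem{BHHS} M.~Buci\'c, Z.~He, S.-E. Huang, and T.~Saranurak. Disjoint paths in expanders in deterministic almost-linear time via hypergraph perfect matching. arXiv:2511.02214, 2025.

\bibitem{DN} N.~Dragani\'c and R.~Nenadov. Edge-disjoint paths in expanders: online with removals. In \emph{Proc. SODA}, 2024. arXiv:2310.13082.

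\bibitem{FFP} P.~Feldman, J.~Friedman, and N.~Pippenger. Wide-sense nonblocking networks. \emph{SIAM J. Discrete Math.}, 1, 1988.

\bibitem{F} A.~M. Frieze. Edge-disjoint paths in expander graphs. \emph{SIAM J. Comput.}, 30, 2001.

\bibitem{GH} A.~Gir\~ao and E.~Hurley. Embedding induced trees in sparse expanding graphs. arXiv:2406.04260, 2024.

\bibitem{HP} B.~Haeupler and A.~Paramonov. Expander routing under adversarial deletions via temporal aggregation. arXiv:2611.03457, 2026.

\bibitem{MB} D.~W. Matula and L.~L. Beck. Smallest-last ordering and clustering and graph coloring algorithms. \emph{J. ACM}, 30, 1983.

\bibitem{PU} D.~Peleg and E.~Upfal. Constructing disjoint paths on expander graphs. In \emph{Proc. STOC}, 1987.

\bibitem{S+} M.~D. Schroeder et al. Autonet: a high-speed, self-configuring local area network using point-to-point links. \emph{IEEE J. Sel. Areas Commun.}, 9, 1991.

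\end{thebibliography}

\end{document}
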